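# The Complexity of Broadcast Networks over Well-Quasi-Ordered Topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider networks of identical finite-state processes that broadcast messages to their neighbours in a fixed graph. Coverability is undecidable for such networks. It becomes decidable when the graph ranges over a hereditary class that is labelled well-quasi-ordered, and we determine how hard these decidable cases can be. On cographs, the graphs with no induced path on four vertices, coverability is complete for the time given by the length of controlled bad sequences. No time bound provably total in $\mathsf{ATR}_0$ suffices to decide it. Over all such classes, the problems that reduce to coverability are exactly those decidable within a time bound provably total in $\Pi^1_1\text{-}\mathsf{CA}_0$. Protocols with a single phase already reach this limit. The highest lower bound previously known for a decidable case was $\mathbf F_{\varepsilon_0}$.

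## 1 Introduction

*Safety for all topologies.* In the model of Delzanno, Sangnier and Zavattaro [10], the vertices of a graph run copies of one finite protocol, and a broadcast reaches the neighbours of its sender. The coverability problem asks whether a process can reach an error state on some graph. It is undecidable, so one has to restrict either the protocols or the graphs. Guillou, Sangnier and Sznajder [17] restrict the protocols by bounding the alternations between sending and receiving. They obtain ExpSpace-completeness for one phase, decidability for two, and undecidability for six. Restrictions on graphs, such as cliques or a bound on the length of paths [10, 11], rest on a single argument: the labelled graphs of the class are well-quasi-ordered, so backward search terminates [1].

*The cost of decidability.* On cliques, coverability is Ackermann-complete [23]. When a bound on paths is part of the input, it is complete for the fast-growing class $\mathbf F_{\varepsilon_0}$ [3]; see [22] for these classes. The same level has been reached for priority channel systems [18] and, recently, for systems of trees of bounded depth [4, 9]. We know of no higher lower bound for a decidable verification problem.

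The well-quasi-order argument applies far beyond these classes. Cographs are the best-known example [2, 8], and the structure of the general case has just been clarified [12, 13]. It is not obvious that a protocol can exploit these larger orders, since the topology cannot be rewritten and each process has constant memory.

*Our contributions.* For a theory $T$, let $\mathrm{Time}(T)$ be the class of problems decidable within a time bound that is a provably total recursive function of $T$. We use $\mathsf{ATR}_0$, whose ordinal $\Gamma_0$ is the classical limit of predicative reasoning, and $\Pi^1_1\text{-}\mathsf{CA}_0$, whose ordinal is $\psi_0(\Omega_\omega)$. We have
$$\mathbf F_{\varepsilon_0}\subsetneq \mathrm{Time}(\mathsf{ATR}_0)\subsetneq \mathrm{Time}(\Pi^1_1\text{-}\mathsf{CA}_0).$$

In Section 5, we show that coverability on cographs is complete for the time bound given by the well-quasi-order argument. It is hard for $\mathrm{Time}(\mathsf{ATR}_0)$ and lies outside this class. In Section 6, we show that hereditary labelled well-quasi-ordered classes, taken together, capture exactly $\mathrm{Time}(\Pi^1_1\text{-}\mathsf{CA}_0)$, even with one phase. The classes used for this second lower bound are built for the purpose, but each is defined by finitely many forbidden induced subgraphs. All reductions run in polynomial time.

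Both lower bounds come from a method developed in Sections 3 and 4. A network cannot tell whether some of its processes have failed. It can, however, repeat a computation on every subset of an ordered group of processes. One of these subsets is the set of final survivors, and on that subset the computation was free of errors. This lets us turn bad sequences directly into reductions, without the Hardy computations used in [3, 18, 24].

We borrow three ideas. Resets serve as unreliable zero tests, as in [19]. Processes guess their messages and use receptions only to detect mistakes, as in [17]. Our general upper bound is a quantitative version of an argument of Dumas and Lopez [12], and is proved in the Appendix.

## 2 Preliminaries

### 2.1 Broadcast networks

A *protocol* is a tuple $P=(Q,\Sigma,q_{in},\Delta)$ whose transitions are labelled by $\tau$, by a broadcast $!!m$, or by a reception $?m$, with $m\in\Sigma$. A *topology* is a finite undirected graph without loops, and $u\sim v$ denotes adjacency. A *configuration* labels the vertices by states, initially all by $q_{in}$.

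In one step, a vertex takes a $\tau$-transition or a broadcast. If it broadcasts $m$, each neighbour that has a $?m$-transition must take one. All other vertices keep their states.

A protocol is *1-phase-bounded* [17] if $Q=Q_0\uplus Q^b\uplus Q^r$ with $q_{in}\in Q_0$, internal transitions stay in their part, broadcasts go from $Q_0\cup Q^b$ to $Q^b$, and receptions lead to $Q^r$.

### 2.2 Coverability and bad sequences

For a class $\mathcal S$ of topologies, we study the following problem.

> **Cover[$\mathcal S$]**
> **Input:** a protocol $P$ and a state $q_f$.
> **Question:** does some execution, on some topology of $\mathcal S$, bring a vertex to $q_f$?

For vertex-labelled graphs, $G\le H$ means that $G$ is isomorphic to an induced subgraph of $H$, with labels preserved. For *ordered graphs*, which carry a linear order on their vertices, the order must be preserved too. A sequence is *bad* if $G_i\not\le G_j$ whenever $i<j$.

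A class $\mathcal S$ of graphs is *lwqo* if it is closed under induced subgraphs and has no infinite bad sequence over any finite set of labels. Such a class is defined by finitely many forbidden induced subgraphs [20, 7], so membership is decidable in polynomial time.

A sequence $G_0,G_1,\dots$ of nonempty graphs is *$n$-controlled* if its labels lie in $[1,n]$ and $|G_i|\le n+i$. Let $L_{\mathcal S}(n)$ be the largest length of an $n$-controlled bad sequence in $\mathcal S$. For lwqo classes it is finite by König's lemma. The next bound is the standard one.

**Proposition 2.1.** If $\mathcal S$ is lwqo, then Cover[$\mathcal S$] is decidable in time elementary in $|P|+L_{\mathcal S}(|Q|)$.

*Proof.* Let $C_0\to\dots\to C_t$ be a shortest covering execution over all topologies of $\mathcal S$. Let $D_i$ be the restriction of $C_{t-i}$ to the covering vertex and the vertices that perform the last $i$ steps. Then $|D_i|\le i+1$, and $D_i$ covers $q_f$ in $i$ steps.

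An execution from an induced subconfiguration lifts to the whole configuration. So $D_i\le D_j$ with $i<j$ would give a shorter covering execution. Hence $t<L_{\mathcal S}(|Q|)$, and $D_t$ is a witness with at most $t+1$ vertices. Exhaustive search computes $L_{\mathcal S}(|Q|)$ and then looks for such a witness. ∎

### 2.3 Tools from proof theory

The first fact combines the ordinal analyses of the two theories with the theorem of Friedman and Sheard [15]; see [21].

**Fact 2.2.** Let $(T,\alpha)$ be $(\mathsf{ATR}_0,\Gamma_0)$ or $(\Pi^1_1\text{-}\mathsf{CA}_0,\psi_0(\Omega_\omega))$, and let $f$ be provably total in $T$. There are $\beta<\alpha$ and an elementary function $o(n,i)$, with values in the ordinal notations below $\beta$, such that $f(n)$ is bounded by an elementary function of $n+\ell(n)$. Here $\ell(n)$ is the least $i$ with $o(n,i+1)\ge o(n,i)$.

The second fact is Friedman's extension of Kruskal's theorem [25, 14]. Consider finite rooted ordered trees with a label on each node and a *priority* in $[0,N]$ on each edge. A *gap embedding* is an injection that preserves labels, least common ancestors and the left-to-right order. It must also map each edge of priority $p$ onto a path whose edges have priority at least $p$.

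**Fact 2.3.** For each fixed $N$, $\Pi^1_1\text{-}\mathsf{CA}_0$ proves that for every finite set of labels these trees are well-quasi-ordered by gap embedding.

We also use a simple property of Cantor normal forms.

**Observation 2.4.** Let $a_1\ge\dots\ge a_r$ and $c_1\ge\dots\ge c_s$ be powers of $\omega$. Suppose each $i$ is assigned an index $j$ with $a_i\le c_j$, strictly whenever $j$ is assigned more than once. Then $a_1+\dots+a_r\le c_1+\dots+c_s$.

The following table summarizes the results.

| Topologies | All protocols | 1-phase-bounded protocols |
|---|---|---|
| All graphs | Undecidable [10] | ExpSpace-complete [17] |
| Cographs | Complete for the length of bad sequences; beyond $\mathrm{Time}(\mathsf{ATR}_0)$ (Section 5) | ExpSpace-complete, by [17] |
| Lwqo classes, taken together | Exactly $\mathrm{Time}(\Pi^1_1\text{-}\mathsf{CA}_0)$ (Section 6) | Exactly $\mathrm{Time}(\Pi^1_1\text{-}\mathsf{CA}_0)$ (Section 6) |

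## 3 Reliable Computation in Unreliable Networks

### 3.1 Marking machines

We program in an intermediate model, which Sections 5 and 6 translate into protocols. A *structure* is a finite set with a graph relation $\sim$ and a strict partial order $<$. A *marking machine* has a finite nondeterministic control and a finite set of *marks*. Each living element carries a mark, initially blank. There are three instructions.

- $\mathsf{move}(p,q)$ chooses one element marked $p$ and marks it $q$.
- $\mathsf{test}(p,R,q)$, for $R\in\{\sim,\not\sim,<\}$, is enabled if there are distinct elements $x,y$, marked $p$ and $q$, with $x\mathrel{R}y$.
- $\mathsf{kill}(p)$ makes all elements marked $p$ die.

In addition, any element may die at any time. Dead elements take no further part. A run is *accepting* if it reaches the final control state, and *perfect* if no element dies. In a perfect run, $\mathsf{kill}$ acts as an emptiness test.

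Our marks are tuples, whose components we call *tracks*. A track can store a subset, a partial labelling, or a *pebble*, that is, a value carried by at most one element. We use three basic routines.

- To *clear* a track, blank it on any number of elements, and kill the elements on which it is still not blank.
- To *loop* over a subset, clear a private track, then repeatedly pebble an unvisited element, run the body, and record the visit. Finally, kill the unvisited elements of the subset. Every survivor in the subset has been visited.
- To *enforce* a universal sentence about marks and relations, nest one loop per variable and check the matrix on the pebbles. The survivors satisfy the sentence. If it held at the start, the routine has a perfect run.

**Lemma 3.1.** Let $B$ be a nonempty subset, linearly ordered by $<$. A machine can simulate a linear bounded automaton with one cell per element of $B$. Every computation has a perfect simulation. Every simulation during which no element of $B$ dies is faithful.

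*Proof.* Store the tape on a track, cleared at the start, and use a pebble as the head. To move right from $x$, pebble some $y\in B$, test $x<y$, and enforce that no element of $B$ lies between them. Left moves and the two ends of the tape are handled likewise. If no element of $B$ dies, all the enforced sentences are true of $B$ itself. ∎

### 3.2 Sweeping through all subsets

A faithful simulation cannot be recognized from the inside. The next lemma ensures that one takes place on every set of survivors.

**Lemma 3.2.** Let $W$ be a subset linearly ordered by $<$, and let $\pi$ be a routine that does not write on the tracks $W$ and $B$. There is a routine, the *sweep* of $W$ with $\pi$, that calls $\pi$ on successive subsets $B\subseteq W$ and has the following properties.

1. In a terminating run, for every nonempty $F\subseteq W$ whose elements are alive at the end, $\pi$ is called at a moment when the living part of $B$ is exactly $F$.
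2. If $\pi$ has a perfect run on every nonempty $B\subseteq W$, then the sweep has a perfect run.

*Proof.* We use $B$ as a binary counter, starting from $B=\emptyset$. An increment pebbles some $x\in W\setminus B$ and loops over the other elements $y$ of $W$. For each of them, it either tests $x<y$, or checks that $y<x$ and $y\in B$ and removes $y$ from $B$. It then adds $x$ to $B$. The routine $\pi$ is called after each increment. The sweep ends by killing $W\setminus B$. Property 2 is clear.

For property 1, give weight $2^i$ to the $i$-th element of the initial set $W$. Write $\|S\|$ for the weight of a set, and count in $B$ only living elements. At the start $\|B\|<\|F\|$, and at the end $\|B\|\ge\|F\|$. The weight of $B$ increases only when an increment ends. So some increment, with pebble $x$, leads from $B_0$ to $B_1$ with $\|B_0\|<\|F\|\le\|B_1\|$.

Write $S^+$ for the part of $S$ above $x$. We have $B_1=\{x\}\cup B_1^+$ and $B_1^+\subseteq B_0^+$. Therefore
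$$\|B_0^+\|\le\|F^+\|\le\|B_1^+\|\le\|B_0^+\|,$$
and the three sets coincide. The elements of $F$ below $x$ survived the loop, so they belong to $B_0$. Hence $\|B_0\|<\|F\|$ forces $x\in F$. Then $\|F\|\le\|B_1\|$ forces $F$ to have no element below $x$. So $B_1=F$. ∎

## 4 From Bad Sequences to Lower Bounds

In this section, $\mathcal K$ is a class of graphs, or of ordered graphs, that contains the one-vertex graph. We need long bad sequences in $\mathcal K$, and routines that look for their members.

**Definition 4.1.** A *clock* in $\mathcal K$ is an elementary function that maps $(n,i)$ to $\bot$ or to a nonempty labelled member $g_{n,i}$ of $\mathcal K$, using a number of labels polynomial in $n$. Its *length* $\ell(n)$ is the least $i$ with $g_{n,i}=\bot$. We require that $\ell(n)$ exists and that $g_{n,0},\dots,g_{n,\ell(n)-1}$ is bad.

**Definition 4.2.** A *scanner* for $\mathcal K$ is an elementary function that maps a finite set of labels and a nonempty labelled $H\in\mathcal K$ to two routines, $\mathsf{Avoid}_H$ and $\mathsf{Find}_H$. They read a partial labelling stored on a track $X$. They write only on scratch tracks, whose sets of values are fixed. In the unordered case they do not test $<$. We require two properties.

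- **Soundness.** Take any structure and any initial scratch contents. If $\mathsf{Avoid}_H$ terminates, no copy of $H$ is alive in $X$ at the end. If $\mathsf{Find}_H$ terminates, $X$ contained a copy of $H$ at the start.
- **Completeness.** Each finite list of labelled members of $\mathcal K$ has a *host*. This is a graph, ordered in the ordered case, with a distinguished copy of each $G$ in the list. When $X$ is this copy, $\mathsf{Find}_G$ has a perfect run, and so does $\mathsf{Avoid}_H$ for each $H\not\le G$ in the list.

The scratch values do not depend on $H$. One automaton can therefore compute the routines on its tape and execute them, however large $H$ is.

The machine below walks along a bad sequence from its end to its beginning. It may hold a member of the sequence only if it previously held the next one, or if it has enough space to verify that the input is accepted.

**Theorem 4.3.** Suppose that $\mathcal K$ has a scanner and a clock of length $\ell$. Let $A$ be decidable in time elementary in $n+\ell(n)$. From a word $w$ one can compute in polynomial time a marking machine $M_w$ such that:

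1. if $M_w$ has an accepting run on some structure, then $w\in A$;
2. if $w\in A$, there are a host and a number $m$ such that $M_w$ has a perfect accepting run on every structure that contains the host and, disjointly, a $<$-chain of $m$ elements.

*Proof.* Let $n=|w|$ and let $c$ be a constant. Let $h_0,\dots,h_{c-1}$ be one-vertex graphs with $c$ new labels, and put $h_{c+i}=g_{n,i}$. The sequence $h_0,\dots,h_J$, where $J=c+\ell(n)-1$, is bad. For one-vertex graphs we use the obvious routines, which kill or check a label.

Put $m_0=n+1$ and $m_{j+1}=2^{m_j}$. Then $m_{c-1+i}$ is at least a tower of $c-1$ exponentials over $n+i$. We can thus choose $c$ so that space $m_J$ suffices to decide $w$, and space $m_j$ suffices to compute $h_j$, $h_{j+1}$ and their routines for each $j\le J$.

*Construction.* The machine chooses disjoint sets of *tape* and *data* elements, and enforces that the tape elements are linearly ordered. It keeps a set $W$ of tape elements and a partial labelling $X$ of data elements, both initially empty. It then performs any number of *stages*. A stage chooses a new pair $(W',X')$, sweeps $W'$ with the routine $\mathsf{Check}$ below, and copies $(W',X')$ to $(W,X)$. At the end, the machine counts $m_0$ distinct elements of $W$, finds $h_0$ in $X$, and accepts.

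$\mathsf{Check}$ simulates a linear bounded automaton on $B$. Besides computing, this automaton can make the machine execute any scanner instruction on $X$ or $X'$. It can also clear a track of ticks, or tick a new element of $W$. None of these actions writes on $W,X,W',X'$ or $B$.

If $|B|$ is none of the numbers $m_j$, the automaton stops. If $|B|=m_j$, it chooses one of the following tasks, and blocks unless it completes it.

- **(a)** Run $\mathsf{Avoid}_{h_j}$ on $X'$.
- **(b)** Provided that $h_{j+1}\ne\bot$, tick $m_{j+1}$ distinct elements of $W$ and run $\mathsf{Find}_{h_{j+1}}$ on $X$.
- **(c)** Verify in space $m_j$ that $w\in A$.

The word $w$ is stored in the finite control. There is a constant number of tracks, and only two of them hold labels. Hence $M_w$ can be built in polynomial time.

*Soundness.* Say that $j$ is *present* in $(W,X)$ if the living elements include $m_j$ elements of $W$ and a copy of $h_j$ in $X$. Suppose that $j$ is present at the end of a stage. Take a set $F\subseteq W'$ of $m_j$ survivors. By Lemma 3.2, $\mathsf{Check}$ was called with $B=F$. By Lemma 3.1, this call was faithful.

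The task completed in this call was not (a), since a copy of $h_j$ survives in $X'$. So either $w\in A$, or $j+1$ was present at the start of the stage. In an accepting run, $0$ is present at the end, and no index is present before the first stage. Hence $w\in A$.

*Completeness.* Let $w\in A$. Take a host for $h_0,\dots,h_J$, and put $m=m_J$. Perform one stage for each $j=J,\dots,0$, choosing $m_j$ tape elements as $W'$ and the copy of $h_j$ as $X'$.

Consider a subset $B$ of size $m_i$, so that $i\le j$. If $i<j$, then $h_i\not\le h_j$ and (a) has a perfect run. If $i=j<J$, use (b). If $i=j=J$, use (c). ∎

## 5 Cover on Cographs

*Cographs* are built from single vertices by disjoint union $\uplus$ and join $\bowtie$, where the join adds all edges between its two arguments. Equivalently, they have no induced path on four vertices. They form an lwqo class [2, 8], and we write $L$ for $L_{\mathsf{Cographs}}$.

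A *cotree* is a binary expression for a cograph, and a *cluster* is the set of vertices below one of its nodes. A vertex outside a cluster is adjacent to all of it or to none of it.

### 5.1 Simulating a machine

**Lemma 5.1.** From a marking machine $M$ one can compute in polynomial time a protocol and a state $q_f$ with the following properties.

1. If $q_f$ is coverable on a cograph, then $M$ has an accepting run on some structure.
2. Suppose that, for some cograph $K$ and some $m$, $M$ has a perfect accepting run on every structure containing $K$ and a disjoint $m$-element chain. Then $q_f$ is coverable on a cograph.

*Proof.* We first eliminate $<$. The machine chooses some elements as *rulers* and enforces that the sets of rulers adjacent to the other elements are pairwise comparable under inclusion. Let $R$ be the set of rulers alive at that point. For the other survivors, put $x<y$ if some $r\in R$ is adjacent to $y$ and not to $x$. This is strict inclusion of neighbourhoods in $R$, hence a strict partial order, and it is tested by pebbling a witness $r$.

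A chain $x_1<\dots<x_m$ is realized by adding, in turn, $x_1$, an isolated ruler, $x_2$ adjacent to all previous vertices, an isolated ruler, and so on. This gives a cograph, and we take its disjoint union with $K$.

Now for the protocol. A process in $q_{in}$ may broadcast $\mathit{lead}$ and become a *leader*. If it receives $\mathit{lead}$ first, it becomes a blank *worker* of the sender. It ignores other messages. A worker that receives a second $\mathit{lead}$ *dies*, that is, it enters a state without transitions.

Leaders are pairwise non-adjacent, and a living worker is adjacent to exactly one leader. Two adjacent living workers with different leaders would thus form, with these leaders, an induced path on four vertices. So a leader and its living workers hear only each other, except for messages $\mathit{lead}$ that kill workers.

The leader holds the control state of the machine, and $q_f$ is its final state. Workers act spontaneously, and the leader dies on any message that it is not waiting for.

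- For $\mathsf{move}(p,q)$, the leader waits for a worker to announce that it changes its mark from $p$ to $q$.
- For $\mathsf{kill}(p)$, the leader broadcasts a message on which the workers marked $p$ die.
- For a test, the leader waits for a worker marked $p$ to broadcast a probe. This worker becomes silent, and its neighbours raise a flag. The leader then waits for a worker to announce the mark $q$ together with the required value of its flag. Finally, it broadcasts a message that lowers all flags and releases the first worker.

The leader hears all its workers. So if it reaches $q_f$, they have performed an accepting run of the machine. Conversely, a perfect run on a cograph is simulated by joining one leader to it. ∎

### 5.2 A scanner for cographs

A cograph is *alternating* if it has a cotree in which unions and joins alternate along every branch. Any clock of cographs gives a clock of alternating cographs of the same length. Indeed, between two consecutive equal operations we can insert the other one, with a new vertex as its second argument. If the new vertices carry a new label, the sequence remains bad.

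**Lemma 5.2.** Alternating cographs have a scanner whose hosts are cographs.

*Proof.* The routines are recursive in $H$. The difficulty is to implement recursion with a fixed set of marks.

**Calls.** Each element of $X$ is *active* or *frozen*, and has a *local mark* from a fixed finite set. Initially all are active. A *call* runs a routine on the set $M$ of active elements that carry a given local mark $\mu$, which is remembered in the control state.

The call stack is made of pairs $(a_1,b_1),\dots,(a_k,b_k)$ of elements outside $X$, and is cleared at the start. Marks only say whether an element is a stacked $a$ or a stacked $b$. We maintain the invariant
$$a_i\sim b_j\iff i<j.$$

To enter a call, stack a new pair $(a,b)$ and enforce the invariant for it. Enforce also that an element of $X$ lies in $M$ exactly when it is adjacent to $a$ and not to $b$. Then freeze the active elements outside $M$, and clear the local marks in $M$.

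To *identify the top pair*, pebble a stacked $a$ and a stacked $b$. Enforce that $a$ is adjacent to no stacked $b_j$, and that $b$ is adjacent to every stacked $a_i$ other than $a$.

To leave a call, give the mark $\mu$ to all active elements, identify the top pair, and unstack it. Then identify the new top pair $(a,b)$, and make active exactly the elements of $X$ that are adjacent to $a$ and not to $b$. On leaving an outermost call, make all of $X$ active instead.

In a terminating run, as many pairs are unstacked as are stacked. So no element dies while it is on the stack. The invariant therefore holds, and it forces each identification to pick $a_k$ and $b_k$. Consequently, after a call, every survivor has the status and the local mark that it had before. Calls are inlined, so the size of the routines below is elementary in $|H|$.

**The routines.** Both routines concern the active elements. If $H$ has one vertex, they kill or check its label. Otherwise, let $H_1,H_2$ be the two arguments at the root of its cotree. Write $u\approx v$ for adjacency if the root is a union, and for non-adjacency of distinct vertices if it is a join. By alternation, $H_1$ and $H_2$ are connected for $\approx$, and no $\approx$-pair lies across them.

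$\mathsf{Find}_H$ chooses disjoint sets $M_1,M_2$ and enforces that no $\approx$-pair lies across them. It then calls $\mathsf{Find}_{H_1}$ on $M_1$ and $\mathsf{Find}_{H_2}$ on $M_2$.

$\mathsf{Avoid}_H$ has two nested loops, whose progress is stored in the local marks. The outer loop repeatedly chooses a set $M_1$ of elements that it has not chosen before, and finally kills those that it never chose. For each $M_1$, the inner loop does the same with sets $M_2$, ranging again over all active elements. For each pair $(M_1,M_2)$, the routine takes one of two options.

- **(i)** Enforce $u\approx v$ for all distinct $u\in M_1$ and $v\in M_2$.
- **(ii)** Choose $s\in\{1,2\}$. Enforce that, for all distinct $u\in M_s$ and $v\in M_{3-s}$ with $u\not\approx v$, every active $x\ne v$ with $x\approx u$ and $x\not\approx v$ lies in $M_s$. Enforce that all elements of $M_s$ have the same local mark, and call $\mathsf{Avoid}_{H_s}$ on $M_s$.

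**Soundness.** For $\mathsf{Find}_H$ this is immediate by induction. Suppose that a copy $F_1\cup F_2$ of $H$ survives $\mathsf{Avoid}_H$, and pick $u_1\in F_1$ and $u_2\in F_2$. At some point $u_1\in M_1$ and $u_2\in M_2$. Option (i) is then impossible.

In option (ii), take $v=u_{3-s}$. No element of $F_s$ is $\approx$-related to $v$. So the enforced sentence makes $F_s\cap M_s$ closed under $\approx$ within $F_s$. By connectivity, $F_s\subseteq M_s$. Then $F_s$ survives the call of $\mathsf{Avoid}_{H_s}$, contrary to the induction hypothesis.

**Completeness.** Let $D$ be the largest size of a graph in the list. At every node of the cotree of each listed $G$, apply $D$ times the operation $K\mapsto(K\bowtie a)\uplus b$ with new vertices $a,b$. The host is the disjoint union of the resulting cographs.

For a call at depth $r$ on a cluster of $G$, use the $r$-th pair from the outside at the corresponding node. The vertices of $G$ adjacent to $a$ and not to $b$ are exactly those of the cluster. Later pairs lie inside $K$, so the invariant holds. Calls on clusters can thus be made without losses. In particular, $\mathsf{Find}_G$ has a perfect run that follows the cotree.

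For $\mathsf{Avoid}_H$, suppose that the active set is a cluster without a copy of $H$. Partition it into the maximal clusters that are singletons, or avoid $H_1$, or avoid $H_2$. Let both loops range over these parts. Local marks are then constant on each part. There are two cases.

If $M_1=M_2$ is a singleton, use (i). If $M_1=M_2$ is larger, it avoids some $H_s$, and the sentence in (ii) holds because it is a cluster.

If $M_1\ne M_2$, take the least cluster containing both, with children $C_1\supseteq M_1$ and $C_2\supseteq M_2$. If all pairs across $C_1,C_2$ are $\approx$-pairs, use (i). Otherwise none is. Since $H$ does not occur, some $C_s$ avoids $H_s$, and $C_s=M_s$ by maximality. An element $x$ as in (ii) distinguishes $u$ from $v$, so it lies in $C_1\cup C_2$. As $x\approx u$, it lies in $C_s$. So (ii) applies. ∎

### 5.3 Two clocks

A longest controlled bad sequence need not be computable quickly, term by term. We obtain a clock of the same length by following all these sequences at once.

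**Lemma 5.3.** There is a clock of cographs of length $L(n)$.

*Proof.* Fix $n$. Let $U_i$ be the set of nonempty cographs, up to isomorphism, with labels in $[1,n]$ and at most $n+i$ vertices. For a sequence $s$, let $D(s)$ be the set of labelled cographs in which no member of $s$ embeds. For $i\le L(n)$, choose an $n$-controlled bad sequence $s_i$ of length $i$ that maximizes the size of $e_i=D(s_i)\cap U_i$.

Let $i<j\le L(n)$, and let $t$ be the prefix of $s_j$ of length $i$. The term that follows $t$ in $s_j$ lies in $D(t)\cap U_i$ but not in $D(s_j)$. Hence
$$|D(s_j)\cap U_i|<|D(t)\cap U_i|\le|e_i|.$$
So some $K\in e_i$ is outside $D(s_j)$. The set $D(s_j)$ is downward closed and contains $e_j$, so $K$ embeds in no member of $e_j$.

For $i<L(n)$, let $g_{n,i}$ be the disjoint union of the graphs $K\bowtie *$ for $K\in e_i$, where $*$ is a vertex with a new label. An embedding of $g_{n,i}$ in $g_{n,j}$ would embed each member of $e_i$ in a member of $e_j$. The sequence is therefore bad. Exhaustive search decides whether $i<L(n)$, and computes $g_{n,i}$, in time elementary in $n+i$. ∎

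The second clock comes from ordinals. That two binary operations lead to $\Gamma_0$ is known for trees [16]; we need a version for induced subgraphs.

**Lemma 5.4.** For each $\beta<\Gamma_0$, there is an elementary map $\xi\mapsto[\xi]$ from the notations below $\beta$ to cographs over a fixed finite set of labels, such that $[\xi]\le[\eta]$ implies $\xi\le\eta$.

*Proof.* Let $\varphi$ be the Veblen function. The ordinal $\Gamma_0$ is the limit of the iterates of $\alpha\mapsto\varphi_\alpha(0)$ from $1$. For $\alpha=1$, map $0$ to the empty graph. It remains to turn a map $\langle\cdot\rangle$ for $\alpha$ into a map for $\varphi_\alpha(0)$.

Each $\xi<\varphi_\alpha(0)$ is a non-increasing sum of terms $\varphi_\delta(\gamma)$ with $\delta<\alpha$ and $\gamma<\varphi_\delta(\gamma)$. Map sums to disjoint unions. Using two new labels $*$ and $\bullet$, put
$$[\varphi_\delta(\gamma)]=(*\uplus\langle\delta\rangle)\bowtie(\bullet\uplus[\gamma]).$$

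The occurrences of $\varphi$ in $\xi$, outside the indices, form a forest. Values decrease strictly from a node to its descendants. A node $x$ contributes a vertex $\bullet_x$ and a set $B_x$, made of $*_x$ and $\langle\delta_x\rangle$. For $x\ne y$, the sets $B_x,B_y$ are completely joined if $x,y$ are comparable in the forest, and have no edge between them otherwise. The neighbours of $\bullet_x$ form the sets $B_y$ where $y$ is $x$ or an ancestor of $x$.

Consider an embedding of $[\xi]$ in $[\eta]$. It sends $*_x$ to some $*_{f(x)}$, and $\bullet_x$ to some $\bullet_z$ with $z$ in the subtree of $f(x)$. The image of $\langle\delta_x\rangle$ is adjacent to $\bullet_z$ and not to $*_{f(x)}$, so it lies in $\langle\delta_{f(x)}\rangle$. Thus $\delta_x\le\delta_{f(x)}$.

The map $f$ preserves comparability and incomparability. If $y$ is a proper descendant of $x$, then $*_y\not\sim\bullet_x$, so $f(y)$ is not an ancestor of $f(x)$. Hence $f$ sends the children of $x$ to pairwise incomparable proper descendants of $f(x)$.

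We show by induction that the value of $x$ is at most that of $f(x)$. Assign to each child of $x$ the child of $f(x)$ whose subtree contains its image. If two images share a subtree, neither is its root. So Observation 2.4 compares the arguments of the two nodes, and the monotonicity of $\varphi$ compares their values. The same step, applied to the roots, gives $\xi\le\eta$. ∎

### 5.4 The complexity of Cover on cographs

**Theorem 5.5.** Cover[Cographs] is complete, under polynomial-time reductions, for the class of problems decidable in time $E(L(p(n)))$ with $E$ elementary and $p$ polynomial. It is hard for $\mathrm{Time}(\mathsf{ATR}_0)$ and does not belong to this class.

*Proof.* Membership is Proposition 2.1. For hardness, take the clock of Lemma 5.3 at $p(n)$ and make it alternating. Then apply Theorem 4.3, with Lemmas 5.1 and 5.2.

For a problem in $\mathrm{Time}(\mathsf{ATR}_0)$, take $o$ and $\ell$ from Fact 2.2. By Lemma 5.4, the graphs $[o(n,i)]$ for $i<\ell(n)$ form a clock of length $\ell$, and we conclude in the same way.

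Finally, suppose that Cover[Cographs] were decidable in a provably total time $f$, which we may take increasing. Then every problem in $\mathrm{Time}(\mathsf{ATR}_0)$ would be decidable in time $O(f(2^n)+2^n)$. This contradicts the time hierarchy theorem. ∎

In particular, no provably total function of $\mathsf{ATR}_0$ bounds the size of a smallest cograph on which a protocol covers a given state.

## 6 Cover on Arbitrary Lwqo Classes

### 6.1 Simulating a machine with one phase

With one phase, a process that has received a message can never broadcast again. It can still show that it is *not* adjacent to a sender, by speaking after it. We therefore encode ordered graphs in the complement of the topology.

For an ordered graph $G$, define a graph $\widehat G$ as follows.

- For $x\in G$ and $r\in[0,3]$, there is a vertex $(x,r)$ of *role* $r$. The vertex $(x,0)$ is adjacent to $(x,1)$, $(x,2)$ and $(x,3)$.
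- For $x<y$, the vertex $(x,1)$ is adjacent to $(y,2)$ if $x\sim y$, and to $(y,3)$ otherwise.
- For $r\in[0,3]$, there is a clique $K_r$ on $5+r$ new vertices. One of them, $k_r$, is adjacent to all vertices of role $r$.
- There is one further, isolated vertex.

Let $\mathrm{Net}(\mathcal K)$ be the class of induced subgraphs of the complements of the graphs $\widehat G$, for $G\in\mathcal K$.

If $\mathcal K$ has no infinite bad sequence over any finite set of labels, then $\mathrm{Net}(\mathcal K)$ is lwqo. To see this, record in the label of $x$ the presence and the labels of the four vertices $(x,r)$. The 27 remaining vertices are handled by the pigeonhole principle.

**Lemma 6.1.** From a marking machine $M$ one can compute in polynomial time a 1-phase-bounded protocol and a state $q_f$ with the following properties. If $q_f$ is coverable in $\mathrm{Net}(\mathcal K)$, then $M$ has an accepting run on some structure. If $M$ has a perfect accepting run on a member of $\mathcal K$, then $q_f$ is coverable in $\mathrm{Net}(\mathcal K)$.

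*Proof.* By an internal transition from $q_{in}$, each process becomes a *monitor*, a *worker* of some role $r$, or an *anchor* $(r,i)$ with $1\le i\le5+r$. A process in $q_{in}$ dies on any message.

A monitor only receives. It follows a script ending in $q_f$, and dies on any message outside the script. The other processes only broadcast, except for receptions that kill them. After duplicating states according to whether a process has already broadcast, the protocol is 1-phase-bounded.

Suppose that a monitor reaches $q_f$ on an induced subgraph of the complement of $\widehat G$. The broadcasts of its neighbours follow the script exactly. Other processes can affect these neighbours only by killing them. We describe the script together with what it guarantees.

*Setup.* Anchor $(r,i)$ broadcasts $\mathit{hello}_{r,i}$ once. Until then, it dies on $\mathit{hello}_{r,j}$ for $j<i$. The script starts with these 26 messages in lexicographic order. Their senders thus form disjoint cliques of $\widehat G$, of sizes 5, 6, 7 and 8. Every clique of $\widehat G$ with at least five vertices lies inside some $K_r$. Comparing sizes from the largest down, we see that the anchors $(r,\cdot)$ occupy exactly $K_r$.

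A worker of role $r$ dies on $\mathit{hello}_{r,1}$. A surviving one is therefore adjacent in $\widehat G$ to a vertex of $K_r$, and so it sits on a vertex of role $r$. The elements of the simulated structure are the $x$ such that $(x,0)$ is a living worker of role 0 adjacent to the monitor.

*Moves and kills.* A worker of role 0 holds a mark, and may change it by announcing the change. After its hello, anchor $(1,1)$ may broadcast $\mathit{kill}_p$, on which workers marked $p$ die. In the topology, this anchor is adjacent to all vertices of role 0. The script expects the corresponding message for each move or kill.

*Tests.* A worker of role $r$ may broadcast $\mathit{arm}_r$, together with its mark if $r=0$. Its next broadcast must then be $\mathit{fire}_r$. Between the two, it dies on any $\mathit{fire}$ message. For $r\in\{2,3\}$, consider the script
$$\mathit{arm}_{0,p},\ \mathit{arm}_1,\ \mathit{fire}_0,\ \mathit{arm}_r,\ \mathit{fire}_1,\ \mathit{arm}_{0,q},\ \mathit{fire}_r,\ \mathit{fire}_0 .$$

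At any time, the monitor has at most one armed neighbour of each role. So each $\mathit{fire}$ comes from the worker that sent the matching $\mathit{arm}$. Each of the last three workers survives the $\mathit{fire}$ of the preceding one. They therefore form a path $(x,0),(x,1),(y,r),(y,0)$ in $\widehat G$.

This certifies elements $x<y$ marked $p$ and $q$, which are adjacent if $r=2$ and non-adjacent if $r=3$. All tests are obtained by choosing $r$ and the order of the two marks.

Hence $M$ has an accepting run on an induced substructure of $G$. Conversely, take a perfect run on $G$. Place the monitor on the isolated vertex of $\widehat G$, anchor $(r,1)$ on $k_r$, and the other processes according to their roles. The run is then simulated without any death. ∎

### 6.2 The lower bound

The *concatenation* of ordered graphs places them one after the other and adds no edge.

**Lemma 6.2.** Every class of ordered graphs has a scanner whose hosts are concatenations of its members.

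*Proof.* Both routines first enforce that $X$ is linearly ordered. For $Y\subseteq X$, a machine can decide whether $Y$ is isomorphic to $H$. It moves two pebbles along $Y$ as in Lemma 3.1, keeping their positions, up to $|H|+1$, in its control state. The answer is correct if no element of $Y$ dies.

$\mathsf{Avoid}_H$ sweeps $X$ with this procedure and blocks on a positive answer. By Lemma 3.2, no copy of $H$ survives.

$\mathsf{Find}_H$ puts exactly $|H|$ elements in $Y$, requires a positive answer, and then ticks $|H|$ distinct elements of $Y$. This last step shows that none has died.

Completeness is clear, with the concatenation of the list as host. ∎

Consider an ordered forest with a priority in $[0,k]$ on each node. Its *graph* has the nodes as vertices, in preorder. A node $y$ is adjacent to a proper ancestor $x$ if every node strictly between them has priority at least that of $y$. There are no other edges.

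Let $\mathcal K_k$ be the class of these ordered graphs. It is closed under concatenation. Add a root to each forest, give each edge the priority of its lower end, and include priorities in the labels. A gap embedding then preserves the least priority on each downward path, and so it preserves adjacency and non-adjacency. By Fact 2.3, $\mathrm{Net}(\mathcal K_k)$ is lwqo.

We recall Buchholz's notations [5]. A term is a non-increasing sum of principal terms $D_\nu b$, where $b$ is a term. Sums are compared lexicographically, and principal terms by $\nu$ first and then by $b$. A term is thus a forest with priorities $\nu$.

The normal form condition says that $c<b$ whenever $D_\nu b$ has a proper subterm $D_\mu c$ reached through nodes of priority at least $\nu$, with $\mu\ge\nu$. The terms $D_0D_{k+1}0$ are cofinal in $\psi_0(\Omega_\omega)$. Terms below $D_0D_{k+1}0$ have priorities at most $k$, and their roots have priority 0.

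The following lemma adapts Friedman's argument [25] to our graphs, which do not record least common ancestors.

**Lemma 6.3.** Let $a,b<D_0D_{k+1}0$ be in normal form, and label their graphs by priorities. If the graph of $a$ embeds in that of $b$, then $a\le b$.

*Proof.* Let $f$ be the embedding, and write $t(x)$ for the principal term at a node $x$. If $y$ is a child of $x$, then $f(y)$ is a proper descendant of $f(x)$, and the nodes between them have priority at least that of $y$. It follows that siblings have incomparable images, since comparable images would be adjacent. The same holds for two roots, because their priority is 0.

We show that $t(x)\le t(f(x))$, by induction from the leaves. Let $y$ be a child of $x$, and let $z$ be the child of $f(x)$ whose subtree contains $f(y)$. If $z\ne f(y)$, then $t(f(y))<t(z)$. This is immediate when $z$ has a larger priority than $y$, and it is the normal form condition when the priorities are equal.

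So $t(y)\le t(z)$, strictly if another child of $x$ is sent into the subtree of $z$. Observation 2.4 compares the arguments of $t(x)$ and $t(f(x))$, and these two terms have the same priority. The same step, applied to the roots, gives $a\le b$. ∎

### 6.3 The exact limit

The matching upper bound is proved in the Appendix.

**Proposition 6.4.** For every lwqo class $\mathcal S$, the function $L_{\mathcal S}$ is bounded by a provably total function of $\Pi^1_1\text{-}\mathsf{CA}_0$.

**Theorem 6.5.** For a decision problem $A$, the following are equivalent.

1. $A\in\mathrm{Time}(\Pi^1_1\text{-}\mathsf{CA}_0)$.
2. $A$ reduces in polynomial time to Cover[$\mathcal S$] for some lwqo class $\mathcal S$.
3. $A$ reduces in polynomial time to Cover[$\mathcal S$] restricted to 1-phase-bounded protocols, for some lwqo class $\mathcal S$.

*Proof.* Clearly 3 implies 2. Propositions 2.1 and 6.4 show that 2 implies 1.

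Assume 1. Take $o$ and $\ell$ from Fact 2.2, and choose $k$ such that all values of $o$ are below $D_0D_{k+1}0$. By Lemma 6.3, the graphs of the terms $o(n,i)$ for $i<\ell(n)$ form a clock in $\mathcal K_k$. Apply Theorem 4.3 with the scanner of Lemma 6.2. The concatenation of a host and $m$ single vertices belongs to $\mathcal K_k$. So Lemma 6.1 gives 3, with $\mathcal S=\mathrm{Net}(\mathcal K_k)$. ∎

## Appendix A. Proof of Proposition 6.4

Fix an lwqo class $\mathcal S$. We represent its graphs by trees of elementary size, so that gap embeddings of trees give embeddings of graphs. The strategy, including the duplication of a long path, is that of Dumas and Lopez [12]. We give a full proof because we need the bound on the size.

### A.1 Representing graphs by trees

Duron, Mählmann and Toruńczyk [13, Theorem 1.2] prove that every hereditary class that is well-quasi-ordered with two labels has bounded clique-width. So there are a finite semigroup $M$ and a set $E\subseteq M\times M$ such that each $G\in\mathcal S$ has a *representation* of the following kind.

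It is an ordered tree with at most two children per node, whose leaves are the vertices of $G$ and whose edges have values in $M$. Write $\sigma(x,y)$ for the product of the values from $x$ down to $y$. If the leaf $u$ is to the left of the leaf $v$, and $w$ is their least common ancestor, then
$$u\sim v\iff(\sigma(w,u),\sigma(w,v))\in E.$$

To obtain such a tree, take an NLC expression of bounded width. The value of an edge records the connection relation at its upper end and the recolouring at its lower end. The tree has fewer than $2|G|$ nodes.

Give each node a *level* in $[1,N]$, where $N=|M|$. A *branch* is a path from the root to a leaf. A *chain* of level $k$ is a maximal sequence of nodes of level $k$ on a branch, with no node of smaller level between them. A *block* is the path between two consecutive nodes of a chain. By Colcombet's theorem [6], the levels can be chosen so that:

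**(R)** if $e,e'$ are the values of two blocks of one chain, possibly the same block, then $ee'=e$.

We shall declare some edges *loose*. A loose edge $yz$ of level $k$ joins two nodes of level $k$. The node $z$ must be the only child of $y$, and $y$ must be joined by a non-loose edge to a parent of level $k$. Cutting the chains of each level at the loose edges of that level gives *segments*.

**Lemma A.1.** There is a constant $K$ such that every $G\in\mathcal S$ has a representation that satisfies (R), has $2^{O(|G|^2)}$ nodes, and has no segment with more than $K$ nodes.

*Proof.* We start with a consequence of lwqo. Give the vertices of a graph of $\mathcal S$ types from a fixed finite set. Define arcs $u\to v$ by a fixed rule that depends on the two types and on adjacency. Then the lengths of shortest directed paths are bounded by a constant $\lambda$.

Indeed, consider the subgraphs induced by shortest paths, labelled by types and by flags on the two endpoints. If one of them embeds in another, the second path is no longer than the first. Unbounded lengths would thus give an infinite bad sequence.

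We use this for the types and the rule defined below, and put $d=\lambda+2$ and $K=d+3$. Start with a representation without loose edges. The *excess* of a segment is the number of its nodes beyond the first $K$. The *potential* is the sum of the excesses of all segments on all branches, counted once per branch. It is initially at most $2|G|^2$. We show how to decrease it while at most doubling the number of nodes and adding one.

*Choosing a cut.* Let $k$ be the largest level that has a segment with positive excess, and let $x_{-1},x_0,\dots,x_{d+2}$ be the first nodes of such a segment. Call the path from $x_0$ to $x_d$ the *spine*. By (R), $e=\sigma(x_0,x_1)$ is idempotent and equals $\sigma(x_0,x_d)$.

Let $Z$ be the set of leaves below $x_0$ but not below $x_d$. For $u\in Z$, let $w_u$ be its last ancestor on the spine. Put $\beta(u)=i$ if $w_u$ lies between $x_{i-1}$ included and $x_i$ excluded. The type of $u$ consists of its side of the spine and the values $\sigma(w_u,u)$, $\sigma(w_u,x_d)$ and $\sigma(x_0,u)$.

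For $u\in Z$ and another leaf $v$ below $x_0$, consider the pair
$$\big(\sigma(w_u,u),\ \sigma(w_u,x_d)\,\sigma(x_0,v)\big),$$
reversed if $u$ is to the right of the spine. Its membership in $E$ is the *prediction* for $(u,v)$.

If $\beta(u)<d$ and $v$ is below $x_{\beta(u)+1}$, then (R) gives $\sigma(w_u,x_d)\,\sigma(x_0,v)=\sigma(w_u,v)$. In this case the prediction agrees with adjacency in $G$.

For $u,v\in Z$, put $u\to v$ if the prediction is wrong. Then $u\to v$ implies $\beta(v)\le\beta(u)+1$. Let $U$ be the set of leaves reachable by arcs from those with $\beta=1$. On $U$ we have $\beta\le\lambda+1<d$. So the prediction is correct whenever $u\in U$ and $v$ is a leaf below $x_0$ outside $U$.

*Changing the tree.* Replace the subtree at $x_0$ by the following three parts, from top to bottom.

1. A copy of the spine, together with the paths leading to the leaves of $U$.
2. An edge of value $e$ from the end of this copy to a new node $y$ of level $k$, followed by a loose edge of value $e$.
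3. The old subtree at $x_0$, without the leaves of $U$ and without the nodes that no longer lead to a leaf.

Branches that end in $U$, or outside the subtree, keep their values and levels. Every other branch passes through $x_1$. It receives a new stretch of value $e$ just before the block $x_0x_1$, which also has value $e$. So the values from the upper copy of $x_0$ to the leaves are unchanged.

Adjacency can therefore change only between $u\in U$ and a leaf $v$ of the lower part. There the new tree gives exactly the prediction, which is correct. So the new tree represents $G$.

Blocks of level less than $k$ keep their values. New chains of level greater than $k$ are copies of old ones. A chain of level $k$ that receives new blocks already had a block of value $e$, and the new values all occur on the spine. The relation "$ab=a$ and $ba=b$" is an equivalence on idempotents, so (R) is preserved. Old loose edges remain valid, since neither $x_0$ nor $x_d$ is an endpoint of one.

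On each modified branch, the new segment $x_{-1},x_0,\dots,x_d,y$ has $K$ nodes. The segment that used to start at $x_{-1}$ now starts at the lower copy of $x_0$, and has lost a node. Segments of level greater than $k$ have no excess, by the choice of $k$. All other segments are unchanged. The potential thus decreases, because of the branches through $x_{d+2}$. ∎

### A.2 From gap embeddings to graph embeddings

Take a representation given by Lemma A.1. For a node $v$ and a level $j$, consider the path from the root to $v$. Let $c_j(v)$ count its nodes of level $j$ that come after its last node of smaller level and after its last loose edge of level $j$. Then $c_j(v)\le K$. Write $c(v)$ for the vector of these counters. We have:

**(†)** Let $v'$ be a proper descendant of $v$ with $c(v')=c(v)$. Let $j$ be the least level on the path from $v$ excluded to $v'$. Then this path contains a loose edge of level $j$.

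Indeed, otherwise $c_j(v')>c_j(v)$.

Label each node by its level, its counters, the counters of its parent, and the value of its incoming edge. A leaf also receives its label in $G$. Give priority $k$ to loose edges of level $k$, and priority $N+1$ to all other edges. Call the resulting tree $T(G)$.

**Lemma A.2.** If $T(G)$ has a gap embedding in $T(G')$, then $G\le G'$.

*Proof.* Let $f$ be the embedding, let $yz$ be an edge of $T(G)$, and let $p$ be the parent of $f(z)$. The labels give $c(p)=c(y)=c(f(y))$.

If $yz$ is not loose, its image contains no loose edge. By (†), $p=f(y)$. So the image is a single edge, and it has the same value.

If $yz$ is loose of level $k$, its image contains no loose edge of smaller level. By (†), it contains no node of smaller level. Let $x$ be the parent of $y$. Then $f(x)$, $f(y)$ and $f(z)$ lie in one chain, and $f(x)f(y)$ is a single edge. By (R),
$$\sigma(f(x),f(z))=\sigma(f(x),f(y))=\sigma(x,y)=\sigma(x,z).$$

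A path from a node $w$ with two children to a leaf $u$ splits into non-loose edges and such pairs of edges $xy,yz$. Hence $\sigma(f(w),f(u))=\sigma(w,u)$. Since $f$ preserves least common ancestors, the left-to-right order and the labels of leaves, it embeds $G$ in $G'$. ∎

*Proof of Proposition 6.4.* By Lemmas A.1 and A.2, an $n$-controlled bad sequence in $\mathcal S$ gives a sequence of trees of the same length that is bad for gap embedding. These trees have at most $Cn$ labels and priorities at most $N+1$. The $i$-th has at most $2^{C(n+i)^2}$ nodes. The constants $C$ and $N$ depend only on $\mathcal S$.

Let $f(n)$ be the largest length of a bad sequence of trees with these bounds. By Fact 2.3 and König's lemma, $\Pi^1_1\text{-}\mathsf{CA}_0$ proves that $f(n)$ exists for every $n$. Exhaustive search computes it. So $f$ is provably total, and $L_{\mathcal S}\le f$. ∎
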